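\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^{+}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The minimizers of Zhang's energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Z1}, S.~Zhang used Deligne's pairing to define a nonlinear version
of Donaldson's functional on a fibration over a curve, and he made several
conjectures about it. We prove the one on minimizers and disprove the one on
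adelic envelopes.

Let $F$ be $\CC$ or a field complete for a nontrivial non-archimedean absolute
value. Let $X$ be a smooth, geometrically integral projective variety of
dimension $d$ over $F$, let $f:X\to C$ be a surjective morphism onto a smooth
projective curve, and let $L$ be a nef and $f$-ample $\QQ$-line bundle on $X$.
We write metrics additively, and denote by $\HH(L)$ the set of continuous,
integrable and relatively nef metrics on $L$ (see \S\ref{sec:review}).
For a probability measure $\mu$ on $X^{\an}$, Zhang's energy is
\[
\Psi(\phi,\psi)=\int_{X^{\an}}(\psi-\phi)
\Big((d+1)L^d\,\mu-\sum_{i=0}^{d}c_1(\phi)^ic_1(\psi)^{d-i}\Big).
\]
We call $\phi\in\HH(L)$ a \emph{minimizer} if $\Psi(\phi,\psi)\ge0$ for all
$\psi\in\HH(L)$. When $L^d=0$, Zhang conjectured that the minimizers are the
metrics which are semipositive on the whole of $X$, and not only along the fibers.

\begin{Main}\label{thm:A}
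A metric $\phi\in\HH(L)$ is a minimizer if and only if $\phi$ is nef and
$c_1(\phi)^d=L^d\mu$. In particular, if $L^d=0$, then the minimizers are
exactly the nef metrics.
\end{Main}

Over $\CC$, nef means semipositive. Over a non-archimedean field we read
``semipositive'' in the conjecture as ``nef'', which is the notion of
continuous plurisubharmonic metric used in \cite[\S1.1]{Z2}. We do not claim
that a minimizer is a limit of nef models of $L$ itself.

Zhang showed that a smooth critical metric with positive vertical curvature
on a smooth complex fibration is semipositive if $L^d=0$ \cite{Z1}. In the same
smooth setting, Feng, Liu and Wan \cite{FLW} showed that geodesic-Einstein
metrics minimize a functional of this type. Theorem~\ref{thm:A} allows singular
fibers, continuous metrics and any characteristic. It assumes neither
resolution of singularities nor continuity of envelopes.

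For families over a number field, Zhang also conjectured that the local infima
of the energy define a nef adelic metric, in the sense of \cite{YZ2}, on a
combination of Deligne's pairings \cite{Z1}. When $L^d=0$, this combination is
$-\langle L^{\cdot(d+1)}\rangle$. Theorem~\ref{thm:A} yields an obstruction.

\begin{Main}\label{thm:B}
Suppose that $(X,f,L)$ is defined over a number field and that $L^d=0$. Fix a
model, let $\phi_v$ be its metric at a finite place $v$, and put
$\delta_v=-\inf_{\psi\in\HH(L_v)}\Psi(\phi_v,\psi)$.
\begin{enumerate}
\item For all but finitely many $v$, we have $\delta_v=0$ if and only if the
reduction of $L$ at $v$ is nef. The local infima can be adelic only if almost
all reductions of $L$ are nef.
\item There is such a triple over $\QQ$, with $X$ a ruled surface over the
Fermat quartic, for which $\delta_p\ge 2p^{-2}\log p$ for every prime
$p\equiv5\pmod 8$.
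\end{enumerate}
Hence the conjecture on adelic envelopes is false.
\end{Main}

The vector bundle in (2) and its instability under Frobenius are known from the
work of Han and Monsky \cite{HM}; see Brenner \cite{Br} for the method used below.
Theorem~\ref{thm:B} does not exclude a variant of the conjecture with summable
corrections at infinitely many places. Zhang's further conjecture that $\Psi$
is always bounded below is not treated here.

\section{Deligne's pairing and the energy}\label{sec:review}

We fix the notation and recall the facts that we need. General references are
\cite{D}, \cite{BB}, \cite{BE} and \cite[\S1.1]{Z2}.

Line bundles are $\QQ$-line bundles, and metrics are continuous. A metric is
identified with its weight $\phi=-\log|\cdot|_\phi$, so the difference of two
metrics on one bundle is a function on $X^{\an}$. The sup norm of a function
is written $\|\cdot\|$.

A metric is \emph{semipositive} if it is plurisubharmonic when $F=\CC$, and if
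it is a uniform limit of nef model metrics otherwise. It is \emph{integrable}
if it is a difference of semipositive metrics. A metric $\phi$ is \emph{nef}
if, for some semipositive $\omega$, the metric $\phi+\eps\omega$ is semipositive
for all rational $\eps>0$. It is \emph{relatively nef} if, for some semipositive
$\omega$ and every rational $\eps>0$, the metric $\phi+\eps\omega+f^*\chi$ is
nef for a suitable $\chi$. Here and below, the letter $\chi$ always denotes a
semipositive metric on an ample bundle on $C$. This is the local form of the
definition in \cite{Z1}.

On an ample bundle, nef metrics are semipositive, and semipositive metrics are
stable under maxima and uniform limits. If $F$ is non-archimedean, they are the
uniform limits of metrics $k^{-1}\log\max_a|s_a|$ given by generating sections.
Since $L$ is nef and $f$-ample, $L+f^*N$ is ample for every ample $N$ on $C$.

For integrable metrics, the measure $c_1(\phi_1)\cdots c_1(\phi_d)$ is
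multilinear and compatible with extensions of $F$. It is positive if the
$\phi_i$ are nef, and it vanishes if two of them come from $C$. If $T$ is a
product of $d-1$ classes of semipositive metrics, then
\begin{equation}\label{eq:hodge}
(u,v)_T=-\int u\,c_1(v)\,T
\end{equation}
is a symmetric positive semidefinite form on integrable functions
\cite[Theorem~2.1]{YZ1}.

\begin{Lemma}\label{lem:approx}
For $\phi\in\HH(L)$, there is an integrable metric $\phi_*$ on $L$ with the
following property. For each rational $s\in(0,1)$, the metric
$(1-s)\phi+s\phi_*+f^*\chi_s$ is semipositive for some $\chi_s$.
\end{Lemma}

\begin{proof}
Let $\omega$ be as in the definition of relative nefness, on a bundle $B$. Fix
$\chi$ on $N$. Take $a>0$ such that $a(L+f^*N)-B$ is ample, and take a
semipositive metric $\omega'$ on it. Put $\phi_*=(\omega+\omega')/a-f^*\chi$. Then
\[
(1-s)\phi+s\phi_*+sf^*\chi
=(1-s)\Big(\phi+\frac{s}{a(1-s)}\,\omega\Big)+\frac sa\,\omega'.
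\]
After adding a suitable pull-back from $C$, this is a nef metric on an ample bundle.
\end{proof}

Letting $s\to0$, we see that in a product containing a factor $c_1(f^*\chi)$,
elements of $\HH(L)$ behave like semipositive metrics: the measure is positive
and the form \eqref{eq:hodge} is semidefinite. Such a product does not change
if pull-backs from $C$ are added to the other factors.

For integrable metrics $\phi,\psi$ on one bundle, we put
\begin{align*}
E(\phi,\psi)&=\sum_{i=0}^{d}\int(\phi-\psi)\,c_1(\phi)^ic_1(\psi)^{d-i},\\
\Delta_\chi(\phi,\psi)&=\sum_{i=0}^{d-1}\int(\phi-\psi)\,
c_1(\phi)^ic_1(\psi)^{d-1-i}c_1(f^*\chi).
\end{align*}
The first is the change of the metric on
$\langle L^{\cdot(d+1)}\rangle(X/F)$. The second is the change of the metric on
$\langle L^{\cdot d}\rangle(X/C)$, integrated over $C$ against $c_1(\chi)$.
Both satisfy the cocycle rule, and
\[
\Psi(\phi,\psi)=(d+1)L^d\int(\psi-\phi)\,d\mu-E(\psi,\phi).
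\]
Expanding and using $c_1(f^*\chi)^2=0$, we get
\begin{equation}\label{eq:twist}
E(\phi+f^*\chi,\psi+f^*\chi)=E(\phi,\psi)+(d+1)\Delta_\chi(\phi,\psi).
\end{equation}
If $\psi\le\phi$ in $\HH(L)$, then every term of $\Delta_\chi(\phi,\psi)$ is
nonnegative. For semipositive $\sigma,\tau$, the semidefiniteness of
\eqref{eq:hodge} gives
\begin{equation}\label{eq:concave}
(d+1)\int(\sigma-\tau)\,c_1(\sigma)^d\le E(\sigma,\tau)
\le(d+1)\int(\sigma-\tau)\,c_1(\tau)^d.
\end{equation}

The next statement is known as approximate orthogonality
(cf.\ \cite{BJ} and \cite[Lemma~1.2.1]{Z2}). We recall its derivation.

\begin{Lemma}\label{lem:orth}
Let $\Phi$ be a metric on an ample bundle $M$, let $\tau\le\Phi$ be
semipositive, and let $\eps>0$. There is a semipositive $\sigma$ with
$\tau\le\sigma\le\Phi$ and $\int(\Phi-\sigma)\,c_1(\sigma)^d\le\eps$.
\end{Lemma}

\begin{proof}
Over $\CC$, the plurisubharmonic envelope $\sigma$ of $\Phi$ is continuous, and
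$c_1(\sigma)^d$ is carried by $\{\sigma=\Phi\}$ \cite{BB}.

Otherwise, let $\vol$ be the relative volume of sup norms, normalized to agree
with $E$ on semipositive metrics \cite{BE}. It is a cocycle, increasing in the
first variable. We use two results.
\begin{enumerate}
\item[(a)] There are semipositive $\sigma\le\Phi$ with $\vol(\Phi,\sigma)$
arbitrarily small \cite[Theorem~5.1.1]{R}.
\item[(b)] Let $\sigma$ be semipositive on $M$, and let $u$ be a difference of
two semipositive metrics on an ample bundle $B$. Then, for rational $t\in(0,1]$,
\[
\vol(\sigma+tu,\sigma)\ge(d+1)t\int u\,c_1(\sigma)^d-ct^2\|u\|,
\]
where $c$ depends only on $M$ and $B$ \cite[\S3]{BGM}.
\end{enumerate}
In (a) we may replace $\sigma$ by $\max(\sigma,\tau)$. Fix a model metric
$\Phi'$ with $\Phi-\eps/2\le\Phi'\le\Phi$, and put $u=\Phi'-\sigma$. The bundle
$B$ and a bound for $\|u\|$ can be chosen independently of $\sigma$. Since
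$\sigma+tu\le\Phi$, we obtain
\[
(d+1)\int u\,c_1(\sigma)^d\le t^{-1}\vol(\Phi,\sigma)+ct\|u\|.
\]
It remains to choose first $t$ and then $\sigma$.
\end{proof}

\section{Lowering a relatively nef metric}

Lowering a semipositive metric to another one decreases $E$. This section shows
that a relatively nef metric can nevertheless be lowered to a semipositive one
at almost no cost. This is a local analogue of Siu's inequality
(cf.\ \cite{Y}). We derive it from orthogonality, as Witt Nystr\"om did for the
Morse inequality in \cite{WN}.

\begin{Theorem}\label{thm:lower}
Let $\phi\in\HH(L)$ and $\Phi=\phi+f^*\chi$. For every $\eps>0$, there is a
semipositive $\sigma\le\Phi$ with $E(\Phi,\sigma)\le\eps$.
\end{Theorem}

\begin{proof}
Replacing $\phi$ by $(1-s)\phi+s\phi_*$ changes $\Phi$ by $O(s)$, both in the
sup norm and in $E$. Subtracting a constant of size $O(s)$ from $\sigma$ changes
$E$ by $O(s)$. So, by Lemma~\ref{lem:approx}, we may assume that
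$\Phi+f^*\chi'$ is semipositive for some $\chi'$.

Fix a semipositive $\tau\le\Phi$ and an integer $m\ge1$. Put
$\Phi_j=\Phi+\frac jmf^*\chi'$. Using Lemma~\ref{lem:orth}, we choose in turn
semipositive metrics $\sigma_j\le\Phi_j$ $(0\le j\le m)$ such that
$\sigma_0\ge\tau$, $\sigma_m=\Phi_m$ and, for $j<m$,
\[
\sigma_{j+1}\ge\sigma_j':=\sigma_j+\frac1mf^*\chi',
\qquad
\int(\Phi_j-\sigma_j)\,c_1(\sigma_j)^d\le\frac1{m^2}.
\]
The metrics $\psi_j=\sigma_j-f^*(\chi+\frac jm\chi')$ lie in $\HH(L)$, and
$\psi_0\le\dots\le\psi_m=\phi$.

Put $G_j=E(\Phi_j,\sigma_j)$. Then $G_m=0$ and
\[
G_{j+1}=E(\Phi_{j+1},\sigma_j')-E(\sigma_{j+1},\sigma_j').
\]
By \eqref{eq:twist}, the first term on the right is
\[
G_j+\frac{d+1}m\,\Delta_{\chi'}(\phi,\psi_j)\ge G_j.
\]
For the second, note that
$0\le\sigma_{j+1}-\sigma_j'=\psi_{j+1}-\psi_j\le\Phi_j-\sigma_j$. Thus
\eqref{eq:concave} gives
\begin{align*}
\frac{E(\sigma_{j+1},\sigma_j')}{d+1}
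&\le\int(\psi_{j+1}-\psi_j)
\Big(c_1(\sigma_j)^d+\frac dm\,c_1(\psi_j)^{d-1}c_1(f^*\chi')\Big)\\
&\le\frac1{m^2}+\frac dm\,\Delta_{\chi'}(\psi_{j+1},\psi_j).
\end{align*}
Since $\Delta_{\chi'}$ is a cocycle, the last terms telescope. Summing over $j$,
we find
\[
E(\Phi,\sigma_0)=G_0\le\frac{d+1}m\big(1+d\,\Delta_{\chi'}(\phi,\psi_0)\big).
\]
The measures in $\Delta_{\chi'}(\phi,\psi_0)$ are positive and have fixed mass,
and $0\le\phi-\psi_0\le\Phi-\tau$. Hence the right side tends to $0$ as
$m\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Two lemmas are needed. The first is the iterated Cauchy--Schwarz argument of
\cite{BBGZ}.

\begin{Lemma}\label{lem:CS}
Let $\psi_j\le\phi_j$ and $\beta$ be metrics with $\|\psi_j-\beta\|$ bounded.
Assume one of the following.
\begin{enumerate}
\item[(i)] They are semipositive, $m=d$ and $\Theta=1$.
\item[(ii)] They lie in $\HH(L)$, $m=d-1$ and $\Theta=c_1(f^*\chi)$.
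\end{enumerate}
If $\int(\phi_j-\psi_j)\,c_1(\psi_j)^m\Theta\to0$, then
$\int(\phi_j-\psi_j)\,c_1(\beta)^m\Theta\to0$.
\end{Lemma}

\begin{proof}
We omit the index $j$. Put $g=\phi-\psi$ and
$a_i=\int g\,c_1(\beta)^ic_1(\psi)^{m-i}\Theta$. For $i<m$, put
$T=c_1(\beta)^ic_1(\psi)^{m-1-i}\Theta$. Then
\[
a_{i+1}-a_i=-(g,\beta-\psi)_T,\qquad
(g,g)_T=\int g\,\big(c_1(\psi)-c_1(\phi)\big)T\le a_i,
\]
and $(\beta-\psi,\beta-\psi)_T$ is bounded. So $a_{i+1}\le a_i+c\sqrt{a_i}$ with
$c$ independent of $j$, and the lemma follows by induction on $i$.
\end{proof}

Suppose that $F$ is non-archimedean, and let $F'$ be a complete algebraically
closed extension. We call $y\in X_{F'}^{\an}$ \emph{divisorial} if the residue
field of $\mathcal H(y)$ has transcendence degree $d$ over that of $F'$.
The second lemma takes the place of continuity of envelopes. The idea of
regularizing a metric through the Taylor coefficients of sections appears in
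\cite[Lemma~3.2.3]{Z2}.

\begin{Lemma}\label{lem:Taylor}
Let $F$ be non-archimedean. Let $\Phi$ be a metric on an ample bundle $M$, and
let $P$ be the pointwise supremum of the semipositive metrics $\sigma\le\Phi$.
Suppose that $P=\Phi$ at the image of every divisorial point, for every $F'$.
Then $\Phi$ is semipositive.
\end{Lemma}

\begin{proof}
The metrics $\sigma$ form a directed set. By Dini's lemma, it is enough to prove
$P(x)=\Phi(x)$ for each $x\in X^{\an}$.

After replacing $M$ by a multiple, we can find sections $e_0,\dots,e_n$
embedding $X$ in $\PP^n$ with the following properties. The open set
$U=\{e_0\ne0\}$ satisfies $x\in U^{\an}$, and, with $t_i=e_i/e_0$, the map
$(t_1,\dots,t_d):U\to\mathbb A^d$ is \'etale. Let
\[
\OO(U)\to\OO(U)[[\zeta_1,\dots,\zeta_d]],\qquad
h\mapsto\sum_\alpha h_\alpha\zeta^\alpha,
\]
be the $F$-algebra homomorphism with $h_0=h$ and $t_i\mapsto t_i+\zeta_i$ for
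$i\le d$.

We claim that there are integers $a,c\ge1$ such that, for $\alpha\ne0$, each
$(t_i)_\alpha$ is a polynomial in $t$ of degree at most $a|\alpha|$ with
coefficients of absolute value at most $c^{|\alpha|}$. By \'etaleness, the ideal
of $U$ contains polynomials $G_i$ $(i>d)$ such that
$(\partial G_i/\partial t_j)_{i,j>d}$ is the identity matrix on $U$. Write
$t_i+\eta_i$ for the image of $t_i$. The equation $G_i(t+\eta)=0$ reads
\[
\eta_i=-\sum_{j\le d}\frac{\partial G_i}{\partial t_j}\,\zeta_j
-\sum_{|\gamma|\ge2}G_i^{(\gamma)}(t)\,\eta^\gamma,
\]
where the $G_i^{(\gamma)}$ are the Hasse derivatives. By induction,
$(t_i)_\alpha$ is an integral polynomial of degree at most $2|\alpha|-1$ in the
finitely many $G_j^{(\gamma)}$. This proves the claim.

Put $w=\log\max_i|e_i|$, $u=\Phi-w$ and $\lambda=\max(1,|t_1|,\dots,|t_n|)$.
Let $\xi\in U^{\an}$ and $0<r<1/c$. On the polydisc of radius
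$r\lambda(\xi)^{-a}$ over $\mathcal H(\xi)$, the series $\eta_i$ converge and
$|\eta_i|\le cr$. So this polydisc maps to $U^{\an}$. Let $\xi_r$ be the image
of its Gauss point. Then $\lambda(\xi_r)=\lambda(\xi)$. If $r\in|F^\times|$,
then $\xi_r$ is the image of a divisorial point.

The points $\xi$ and $\xi_r$ are the two projections of a point of the compact set
\[
\Big\{\max_{i,j}|e_i\boxtimes e_j-e_j\boxtimes e_i|_{w\boxtimes w}\le cr\Big\}
\subset(X\times X)^{\an}.
\]
These sets shrink to the diagonal as $r\to0$. Hence $u(\xi_r)\to u(\xi)$
uniformly in $\xi$.

Let $s=he_0^k\in H^0(X,kM)$ with $k$ large, so that $h$ is a polynomial of
degree at most $k$ in $t$. By the claim, $s_\alpha=h_\alpha e_0^{k+a|\alpha|}$
is a section of $(k+a|\alpha|)M$. The definition of the Gauss point gives
\begin{equation}\label{eq:Gauss}
\max_\alpha\,r^{|\alpha|}|s_\alpha|_w(\xi)=|s|_w(\xi_r),
\end{equation}
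where $|\cdot|_w$ denotes the metric induced by $w$ on any multiple of $M$.

Fix $r_0<1/c$ and $\eps\in(0,1)$. Choose $\pi\in F^\times$ with $r=|\pi|$ so
small that
\[
\sup_\xi|u(\xi_r)-u(\xi)|\le\eps,\qquad a(2\|u\|+1)\le\eps\log(r_0/r).
\]
Since $P=\Phi$ at $x_r$, there is a section $s$ as above with
$|s|_w\le e^{ku}$ everywhere and $|s|_w(x_r)\ge e^{k(u(x_r)-\eps)}$. Let
$\alpha$ attain the maximum in \eqref{eq:Gauss} for $\xi=x$. Applying
\eqref{eq:Gauss} with the radii $r$ and $r_0$, we have
\[
r^{|\alpha|}|s_\alpha|_w(x)\ge e^{-k(\|u\|+1)},\qquad
r_0^{|\alpha|}|s_\alpha|_w(x)\le e^{k\|u\|}.
\]
Hence $a|\alpha|\le\eps k$.

Put $k'=k+a|\alpha|$ and $s'=\pi^{|\alpha|}s_\alpha$. By \eqref{eq:Gauss} and
the density of $U^{\an}$,
\[
\log|s'|_{k'\Phi}\le k\eps(1+\|u\|)\ \text{ on }X^{\an},\qquad
\log|s'|_{k'\Phi}(x)\ge-k\eps(2+\|u\|).
\]
The maximum of $\frac1{k'}\log|s'|-\eps(1+\|u\|)$ and any semipositive
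$\tau\le\Phi$ is thus a semipositive metric below $\Phi$. It follows that
$\Phi(x)-P(x)\le\eps(3+2\|u\|)$, and we let $\eps\to0$.
\end{proof}

We call $\phi\in\HH(L)$ \emph{extremal} if $E(\psi,\phi)\le0$ for all
$\psi\in\HH(L)$ with $\psi\le\phi$. Since $L^d\ge0$, every minimizer is
extremal. The proof of Theorem~\ref{thm:A} has five steps.

\medskip
{\bf Step 1.}\quad If $\phi$ is nef and $c_1(\phi)^d=L^d\mu$, then $\phi$ is a
minimizer.

\smallskip
For rational $t>0$, the metric $\Phi_t=\phi+tf^*\chi$ is semipositive. Let
$\psi\in\HH(L)$. Theorem~\ref{thm:lower} gives a semipositive
$\sigma\le\psi+tf^*\chi$ with $E(\psi+tf^*\chi,\sigma)\le\eps$. By
\eqref{eq:concave},
\[
E(\psi+tf^*\chi,\Phi_t)\le\eps+E(\sigma,\Phi_t)
\le\eps+(d+1)\int(\psi-\phi)\,c_1(\Phi_t)^d.
\]
Letting $\eps,t\to0$, we get $\Psi(\phi,\psi)\ge0$.

\medskip
{\bf Step 2.}\quad An extremal metric remains extremal over every complete
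extension $F'$ of $F$.

\smallskip
Let $\phi$ be extremal, and put $\Phi_t=\phi+tf^*\chi$ with $\chi$ defined over
$F$. Let $\rho\in\HH(L_{F'})$ satisfy $\rho\le\phi$. By Theorem~\ref{thm:lower}
over $F'$, there is a semipositive $\sigma'\le\rho+tf^*\chi$ with
$E(\rho+tf^*\chi,\sigma')\le\eps$. By Lemma~\ref{lem:orth} over $F$, there is a
semipositive $\sigma\le\Phi_t$ with $\int(\Phi_t-\sigma)c_1(\sigma)^d\le\eps$.
Since $\sigma'\le\Phi_t$, \eqref{eq:concave} gives
$E(\sigma',\sigma)\le(d+1)\eps$.

The metric $\psi=\sigma-tf^*\chi$ is defined over $F$ and lies below $\phi$. So
\[
E(\sigma,\Phi_t)=E(\psi,\phi)+(d+1)t\,\Delta_\chi(\psi,\phi)\le0.
\]
Adding the three inequalities, we obtain
$E(\rho+tf^*\chi,\Phi_t)\le(d+2)\eps$. Letting $\eps,t\to0$ gives
$E(\rho,\phi)\le0$.

\medskip
{\bf Step 3.}\quad Let $\phi$ be extremal, $\Phi=\phi+f^*\chi$ and
$\beta\in\HH(L)$. Then there are semipositive $\sigma_j\le\Phi$ such that
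$\|\Phi-\sigma_j\|$ is bounded and
\[
\int(\Phi-\sigma_j)\,c_1(\beta)^{d-1}c_1(f^*\chi)\longrightarrow0.
\]

Take $\sigma_j$ as in Theorem~\ref{thm:lower} with $\eps=1/j$. By
\eqref{eq:concave}, we may replace it by its maximum with a fixed semipositive
$\tau\le\Phi$. Put $\psi_j=\sigma_j-f^*\chi\le\phi$. By \eqref{eq:twist} and
extremality,
\[
(d+1)\Delta_\chi(\phi,\psi_j)=E(\Phi,\sigma_j)+E(\psi_j,\phi)\le1/j.
\]
All terms of $\Delta_\chi(\phi,\psi_j)$ are nonnegative, so each tends to $0$.
Now Lemma~\ref{lem:CS}\,(ii) applies.

\medskip
{\bf Step 4.}\quad An extremal metric $\phi$ is nef.

\smallskip
First let $F=\CC$. In Step~3, take $\chi$ and $\beta+f^*\chi$ smooth with
positive curvature. The measure $c_1(\beta)^{d-1}c_1(f^*\chi)$ is then smooth,
and it is positive wherever $df\ne0$. Hence the bounded functions
$\Phi-\sigma_j$ tend to $0$ in $L^1(X)$, and $\phi+f^*\chi$ is
plurisubharmonic. Replacing $\chi$ by $t\chi$ and letting $t\to0$, we are done.

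Now let $F$ be non-archimedean. It suffices to show that $\Phi=\phi+f^*\chi_0$
is semipositive for every semipositive $\chi_0$ on an ample bundle $N$. We check
the hypothesis of Lemma~\ref{lem:Taylor} for $M=L+f^*N$.

Let $y\in X^{\an}_{F'}$ be divisorial. By Abhyankar's inequality, the residue
field of $\mathcal H(f(y))$ is transcendental over that of $F'$. So there are
projective models $\XX\to\mathcal C$ of $X_{F'}\to C_{F'}$ such that $y$ is the
point attached to a component of the special fiber of $\XX$ which is not
contracted in $\mathcal C$. We can choose them so that $M$ and $N$ have ample
extensions (see \cite[\S4 and Appendix~A]{GM}). Let $b$ and $\chi_1$ be the
metrics of these extensions. Both $c_1(b)^d$ and $c_1(b)^{d-1}c_1(f^*\chi_1)$
have an atom at $y$.

By Step~2, we can apply Step~3 over $F'$ to $\chi=(1-s)\chi_0+s\chi_1$ and
$\beta=b-f^*\chi$, where $s>0$ is small and rational. We obtain semipositive
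metrics below $\phi+f^*\chi$ which converge to it at $y$. Subtract
$s\|\chi_1-\chi_0\|$ from them. Since $s$ is arbitrary, for every $\eps>0$
there is a semipositive $\sigma'\le\Phi$ over $F'$ with
$(\Phi-\sigma')(y)\le\eps$.

It remains to return to $F$. By Lemma~\ref{lem:orth}, there are semipositive
metrics $\tau\le\sigma_j\le\Phi$ over $F$ with
$\int(\Phi-\sigma_j)c_1(\sigma_j)^d\to0$. Apply Lemma~\ref{lem:CS}\,(i) to
$\sigma_j\le\max(\sigma_j,\sigma')$ and $b$. As $c_1(b)^d$ has an atom at $y$,
we get $\liminf_j(\sigma_j-\sigma')(y)\ge0$. Thus $\Phi-P\le\eps$ at the image
of $y$, as required.

\medskip
{\bf Step 5.}\quad A minimizer $\phi$ satisfies $c_1(\phi)^d=L^d\mu$.

\smallskip
By Step~4, $\Phi_t=\phi+tf^*\chi$ is semipositive for rational $t\in(0,1]$. Fix
an integrable function $u$. For real $s\ne0$, Lemma~\ref{lem:orth} gives a
semipositive $\sigma$ with
\[
\Phi_t-|s|\,\|u\|\le\sigma\le\Phi_t+su,\qquad
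\int(\Phi_t+su-\sigma)\,c_1(\sigma)^d\le s^2.
\]
The implied constants below do not depend on $s$ or $t$. By the symmetry of
\eqref{eq:hodge},
\[
\int u\,\big(c_1(\sigma)^d-c_1(\Phi_t)^d\big)
=\sum_{i=0}^{d-1}\int(\sigma-\Phi_t)\,c_1(u)c_1(\sigma)^ic_1(\Phi_t)^{d-1-i}
=O(|s|).
\]
So \eqref{eq:concave} yields
$E(\sigma,\Phi_t)\ge(d+1)s\int u\,c_1(\Phi_t)^d-O(s^2)$.

Put $\psi=\sigma-tf^*\chi\in\HH(L)$. Then $\psi-\phi\le su$ and
$\Delta_\chi(\psi,\phi)=O(|s|)$. Using \eqref{eq:twist}, we find
\[
0\le\Psi(\phi,\psi)\le(d+1)s\int u\,\big(L^d\mu-c_1(\Phi_t)^d\big)+O(s^2+t|s|).
\]
Let $t\to0$, and then let $s\to0$ from both sides. Since integrable functions
are dense among continuous ones, the two measures agree.

\smallskip
Steps 1, 4 and 5 prove the first assertion of Theorem~\ref{thm:A}. If $L^d=0$
and $\phi$ is nef, then $c_1(\phi)^d$ is a positive measure of mass zero. This
gives the second assertion.\qed

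\section{Proof of Theorem~\ref{thm:B}}

We first describe the example. Let $\mathcal C\subset\PP^2_{\ZZ[1/2]}$ be the
curve $x^4+y^4+z^4=0$. Put
\[
\mathcal S=\ker\big(\OO_{\mathcal C}(-1)^{\oplus3}
\xrightarrow{(x,y,z)}\OO_{\mathcal C}\big),\qquad
\XX=\PP(\mathcal S),\qquad
\LL=\OO_{\XX}(1)+\tfrac32f^*\OO_{\mathcal C}(1),
\]
where $\PP$ parametrizes quotients and $f$ is the projection. Let $(X,L)$ be the
generic fiber. Then $L$ is $f$-ample, and $L^2=0$ because $\deg\mathcal S=-12$.

\begin{Lemma}\label{lem:quartic}
The bundle $L$ is nef. If $p\equiv5\pmod8$, then the surface
$\XX_{\mathbb F_p}$ carries an effective divisor $\Gamma$ of degree $p$ on the
fibers of $f$, with $\LL\cdot\Gamma=-2$ and $\Gamma^2=-4p$.
\end{Lemma}

\begin{proof}
Over $\overline\QQ$, the bundle $\mathcal S^\vee(-1)$ is globally generated, of
rank $2$ and degree $4$. A quotient line bundle is globally generated, and it is
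nontrivial because $H^0(\mathcal S(1))=0$. As the curve is not rational, its
degree is at least $2$. So $\mathcal S$ is semistable in characteristic zero.
This is equivalent to the nefness of $L$ \cite[Proposition~6.4.11]{L}.

Write $p=4k+1$ with $k$ odd, and work over $\mathbb F_p$. Triples of binary
forms of degree $(k-1)/2$ make up a space of dimension $(3k+3)/2$. Binary forms
of degree $(3k-1)/2$ make up a space of dimension $(3k+1)/2$. Since
$z^4=-x^4-y^4$, there is a nontrivial relation
\[
A_1x^{4k}+A_2y^{4k}+A_3z^{4k}=0,
\]
where the $A_i$ are forms of degree $(k-1)/2$ in $x^4,y^4$. Multiplying by
$xyz$, we get a relation among $x^p,y^p,z^p$ of total degree
$m=6k+1=(3p-1)/2$.

This is a nonzero section of
$(\mathrm{Frob}^*\mathcal S)(m)\subset(\operatorname{Sym}^p\mathcal S)(m)$. Its
divisor $\Gamma$ on $\XX_{\mathbb F_p}$ is numerically $p\LL-2\mathfrak f$,
where $\mathfrak f$ is the class of a geometric fiber of $f$. The intersection
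numbers follow from $\LL^2=\mathfrak f^2=0$ and $\LL\cdot\mathfrak f=1$.
\end{proof}

We now prove (1). For almost all $v$, the model of an ample bundle $L+f^*N$ is
ample, so $\phi_v\in\HH(L_v)$. For such $v$, we have $\delta_v=0$ exactly when
$\phi_v$ is a minimizer. By Theorem~\ref{thm:A}, this means that $\phi_v$ is nef.
A model metric which is a limit of nef model metrics comes from a nef model
\cite[Theorem~1.3]{GM}. Applying this to the sum of $\phi_v$ and a small multiple
of an ample model metric, we see that $\phi_v$ is nef if and only if the
reduction of $L$ is nef.

By definition, the weight of the local envelope on the line
$-\langle L^{\cdot(d+1)}\rangle$ is the weight induced by $\phi_v$, minus
$\delta_v$. An adelic metric on a line over a number field agrees with any given
model at almost all places. So the envelopes can be adelic only if $\delta_v=0$
for almost all $v$. This proves (1).

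\medskip
For (2), let $p\equiv5\pmod 8$. Let $\nu:\XX'\to\XX_{\ZZ_p}$ be the blow-up
along $\Gamma$, with exceptional divisor $G$. Let $\psi_t$ be the metric on $L$
defined by $\nu^*\LL-tG$.

Over an affine open subset of $\mathcal C_{\ZZ_p}$ on which
$\OO_{\mathcal C}(1)$ is trivial, an equation of $\Gamma$ lifts to a section
$\gamma$ of $\OO_\XX(p)$. The sheaf $\mathcal I_\Gamma\otimes\OO_\XX(p)$ is
generated there by $\gamma$ and by $p$ times the sections of $\OO_\XX(p)$.
Hence it becomes globally generated after a twist by a pull-back from
$\mathcal C$. It follows that $\psi_t\in\HH(L_p)$ for rational $0\le t\le1/p$.
For $0<t<1/p$, the model is even relatively ample.

The subscheme $\Gamma\subset\XX_{\ZZ_p}$ is a local complete intersection of
codimension two. Its normal bundle is an extension of $\OO_\Gamma$ by
$\OO_\Gamma(\Gamma)$, so it has degree $\Gamma^2$. By Lemma~\ref{lem:quartic},
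\[
(\nu^*\LL)^2\cdot G=0,\qquad
\nu^*\LL\cdot G^2=-\LL\cdot\Gamma=2,\qquad
G^3=-\Gamma^2=4p.
\]
With the normalization $|p|=1/p$, we obtain
\begin{align*}
-\Psi(\phi_p,\psi_t)=E(\psi_t,\phi_p)
&=\log p\,\sum_{i=0}^2(-tG)\cdot(\nu^*\LL-tG)^i\cdot(\nu^*\LL)^{2-i}\\
&=(6t^2-4pt^3)\log p.
\end{align*}
Taking $t=1/p$ gives $\delta_p\ge2p^{-2}\log p$.

By Dirichlet's theorem, there are infinitely many such primes. So the envelopes
are not adelic over the base $\operatorname{Spec}\QQ$. Restriction to a rational
point shows the same for the constant family over any base which has one.\qed

\end{document}
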